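\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opnorm}[1]{\|#1\|_{op}}
\newcommand{\hsnorm}[1]{\|#1\|_{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{Optimal Excess Risk of Principal Component Projections\\ for Sub-Gaussian Data with Arbitrary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

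\begin{document}
\maketitle

\begin{abstract}
The excess risk of principal component analysis (PCA) is the additional reconstruction error caused by estimating the optimal $p$-dimensional subspace from $n$ observations. For sub-Gaussian data with eigenvalues $j^{-\alpha}$, Rei\ss{} and Wahl conjectured that it is at most of the order $p^{2-\alpha}/n$ if $p^2\log(ep)\le cn$. We prove this bound in the much larger range $p\le cn$, and we identify the exact leading term if $p\to\infty$ and $p/n\to0$. The proof rests on a quadratic expansion of the excess risk that needs neither an eigengap nor consistency of the empirical eigenvectors.

More generally, for every sequence of eigenvalues and all $p\le cn$, we determine the minimax excess risk over sub-Gaussian distributions, up to constant factors and an exponentially small term. PCA attains this rate unless the risk is dominated by a cluster of eigenvalues around the $p$th one. In that case PCA can lose a factor of order $n$, while a random selection among the empirical eigenvectors is optimal.
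\end{abstract}

\noindent\textbf{MSC2020:} Primary 62H25; secondary 62C20, 15A42.\\
\textbf{Keywords:} excess risk, minimax rate, Principal Component Analysis, randomized estimator, reconstruction error.

\section{Introduction}

Imagine that curves or images are to be stored by keeping only $p$ linear coordinates of each item, and that these coordinates must be learned from a sample. In functional data analysis and in kernel methods the variance is spread over many directions, so $p$ has to grow with the sample size. The eigenvalues next to the $p$th one are then too close to each other for their eigenvectors to be identified. This need not be a problem, since confusing two directions of almost equal variance does little harm. To quantify the loss, one needs an analysis which does not pass through the accuracy of the eigenvectors.

\subsubsection*{The setting}

Let $X,X_1,\ldots,X_n$ be iid centered random vectors in $\R^d$, where $2\le d\le\infty$ and $\R^\infty$ stands for $\ell^2$. The covariance $\Sigma$ of $X$ has summable eigenvalues $\lambda_1\ge\lambda_2\ge\cdots>0$, and we put $\lambda_\infty:=0$. For some $K\ge1$ we assume
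\begin{equation}\tag{SG}
 \E e^{y^\top X}\le \exp\big(K^2y^\top\Sigma y/2\big)\quad\text{for all }y.
\end{equation}
Up to the value of the constant, this is the assumption of Rei\ss{} and Wahl \cite{RW20}. The coordinates of $X$ need not be independent.

Let $\hat\Sigma:=n^{-1}\sum_{m=1}^nX_mX_m^\top$ have eigenvalues $\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ and orthonormal eigenvectors $\hat v_1,\hat v_2,\ldots$. Denote by $P_k$ and $\hat P_k$ the projections onto the first $k$ eigenvectors of $\Sigma$ and $\hat\Sigma$, with ties broken arbitrarily. The excess risk of an orthogonal projection $Q$ of rank $k$ is
\[
 \EE_k(Q):=\E\|X-QX\|^2-\E\|X-P_kX\|^2=\tr\big(\Sigma(P_k-Q)\big).
\]
We fix $1\le p<d$ and study the risk $\E\EE_p(\hat P_p)$ of PCA as well as the minimax risk
\[
 \MM:=\inf_{\tilde P}\,\sup\,\E\EE_p(\tilde P).
\]
The infimum extends over all, possibly randomized, estimators whose values are projections of rank $p$. The supremum extends over all distributions that satisfy (SG) and have the given eigenvalues.

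\subsubsection*{Known bounds on the excess risk}

Uniform bounds on the empirical reconstruction error yield the rate $n^{-1/2}$ \cite{SWCK05}, and faster rates were found in \cite{BBZ07}. Rei\ss{} and Wahl \cite{RW20} derived bounds for general spectra; see also \cite{MW20}. For $\lambda_j=j^{-\alpha}$ they obtained the order $p^{1-\alpha}$ if $p\le cn$, and $p^{3-\alpha}\log(ep)/n$ if $p^2\log(ep)\le cn$. Under a still stronger condition on $p$ they proved the sharp bound $Cp^{2-\alpha}/n$, and they conjectured \cite[Section 2.4]{RW20} that it holds whenever $p^2\log(ep)\le cn$. As noted in \cite{W21}, their condition can be relaxed by the perturbation bounds of \cite{JW20}. These bounds, too, require a relative gap at $\lambda_p$ and are confined to $p$ below $\sqrt n$. Beyond this point, the $p$th eigenvector cannot be estimated consistently \cite{W20}. More recent results treat sample sizes that are large in terms of the eigengap \cite{EEM25}, spiked models with separated spikes \cite{HHY26}, or a separated leading subspace and a single principal direction \cite{SR26}.

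For Gaussian data with two distinct eigenvalues, the minimax rate is due to \cite{CMW13,VL13}. Wahl \cite{W20,W21} developed lower bounds for arbitrary spectra. His bound on the excess risk in \cite{W21} is the closest predecessor of our lower bound, but it is not sharp for all spectra (Remark \ref{rem:lower}).

\subsubsection*{Outline of the results}

We start from an idea of Drees \cite[Section 5]{D25}. In his analysis of PCA for extremes, he parametrizes the projections near the optimal one by the off-diagonal block of a skew-symmetric matrix. In fixed dimension and under an eigengap, the empirical risk becomes a linear random term plus a quadratic form in this block. Optimizing this expression gives the limit of the excess risk. We show that the same structure controls the risk over \emph{all} projections at a finite sample size, if one inserts an artificial gap into the spectrum and pays for the eigenvalues next to it (Theorem \ref{theo:expansion}).

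The appropriate size of this gap is the solution $t>0$ of
\begin{equation}\label{eq:t}
 \rho(t)=1,\qquad\text{where}\quad
 \rho(u):=\Big(1+\frac{\lambda_p}{u}\Big)\sum_{l}\frac{\lambda_l}{n(\delta_l+u)},\quad \delta_l:=|\lambda_l-\lambda_p|.
\end{equation}
It is unique, because $\rho$ is continuous and decreases strictly from $\infty$ to $0$. With $\kappa:=t^2/(\lambda_p+t)$, define
\begin{equation}\label{eq:rates}
 R:=\frac1n\sum_{i\le p<j}\frac{\lambda_i\lambda_j}{\lambda_i-\lambda_j+t},\qquad
 R^*:=\frac1n\sum_{i\le p<j}\frac{\lambda_i\lambda_j(\lambda_i-\lambda_j)}{(\lambda_i-\lambda_j)^2+\kappa\lambda_i}.
\end{equation}
Theorems \ref{theo:PCA}, \ref{theo:upper} and \ref{theo:lower} state that, for every spectrum and all $p\le cn$,
\[
 \E\EE_p(\hat P_p)\le C(R+\xi),\qquad cR^*\le\MM\le C(R^*+\xi),\qquad \xi:=p(\lambda_1-\lambda_d)e^{-cn},
\]
with constants that depend only on $K$. The first bound proves the conjecture of Rei\ss{} and Wahl, and the expansion even yields the leading constant (Corollary \ref{cor:poly}). The rates $R$ and $R^*$ differ essentially only in the terms with $\lambda_i-\lambda_j\le t$. Section \ref{sec:subopt} shows that this difference is real: PCA is not minimax rate optimal for all spectra.

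\subsubsection*{Notation}

We use an eigenbasis $(e_l)$ of $\Sigma$ as coordinate system, write $X=(X^1,X^2,\ldots)$ and put $\Delta:=\hat\Sigma-\Sigma$. The Loewner order is denoted by $\preceq$, and $\E[Y;G]:=\E(Y\mathbf 1_G)$. Unless stated otherwise, $c,C>0$ depend only on $K$ and may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. By (SG), $(\E\Delta_{ij}^4)^{1/2}\lesssim\lambda_i\lambda_j/n$.

The formula $\EE_k(Q)=\tr(\Sigma(P_k-Q))$ is also used for symmetric $Q$ with $0\preceq Q\preceq I$ and $\tr Q=k$. For such $Q$ let $\ell_l(Q):=1-Q_{ll}$ if $l\le k$ and $\ell_l(Q):=Q_{ll}$ if $l>k$. Then, for all $\mu\in[\lambda_{k+1},\lambda_k]$,
\begin{equation}\label{eq:leak}
 \sum_{i\le k}\ell_i(Q)=\sum_{j>k}\ell_j(Q)=:h(Q),\qquad
 \EE_k(Q)=\sum_l|\lambda_l-\mu|\,\ell_l(Q);
\end{equation}
cf.\ \cite[Section 2.3]{RW20}. Moreover, $Q^2\preceq Q$ implies
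\begin{equation}\label{eq:row}
 \sum_{m\ne l}Q_{lm}^2\le Q_{ll}(1-Q_{ll})\le\ell_l(Q).
\end{equation}

\section{Concentration of the weighted empirical covariance}

As in \cite{MR15,JW20,RW20}, we measure $\Delta$ relative to the distances of the eigenvalues from $\lambda_p$. The function $\rho$ is a regularized version of the relative rank expressions used there. We need Theorem 9 of \cite{KL17}: if a random vector with covariance $S$ satisfies (SG), then for all $z\ge1$ its empirical covariance $\hat S$ fulfills
\begin{equation}\label{eq:KL}
 \opnorm{\hat S-S}\lesssim\sqrt{\frac{\opnorm S\tr S}{n}}+\frac{\tr S}{n}+\opnorm S\Big(\sqrt{\frac zn}+\frac zn\Big)
\end{equation}
with probability at least $1-e^{-z}$. For given $\eps\in(0,1)$, define the events
\[
 G(u):=\big\{-\eps\diag(\delta_l+u)\preceq\Delta\preceq\eps\diag(\delta_l+u)\big\},\qquad u>0.
\]

\begin{lemma}\label{lem:conc}
There are constants $M\ge1$ and $c,C>0$, depending only on $K$ and $\eps$, such that the following holds for $p\le cn$.
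\begin{enumerate}
\item[(i)] If $u\ge Mt$, then $\P(G(u)^c)\le3\exp\big(-cnu^2/(\lambda_p+u)^2\big)$.
\item[(ii)] Let $\hat u$ be the smallest $u\in\{2^mMt\mid m=0,1,\ldots\}$ for which $G(u)$ occurs. Then $\E[\hat u^2;\hat u\le\lambda_p]\le Ct^2$. If $Mt\le\gamma\lambda_p$ for some $\gamma\le1$, then $\P\{\hat u>\gamma\lambda_p\}\le3\exp(-c\gamma^2n/16)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:rhodecay}
 \rho(u)\le t/u+2p/n\quad\text{for }u\ge t.
\end{equation}
If $\delta_l\le\lambda_p$, then $(\lambda_p+u)/(\delta_l+u)$ is nonincreasing in $u$, so the $l$th term of $\rho(u)$ is at most $t/u$ times the $l$th term of $\rho(t)$. If $\delta_l>\lambda_p$, then $l\le p$ and $\lambda_l/(\delta_l+u)\le2$, so the same is true after adding $2/n$. This gives \eqref{eq:rhodecay}.

Let $a:=1+\lambda_p/u$. The vector $\diag(\delta_l+u)^{-1/2}X$ satisfies (SG), and its covariance has norm at most $a$ and trace $n\rho(u)/a$. For $z=cn/a^2$ with $c\le1$, the right hand side of \eqref{eq:KL} is thus at most $\sqrt{\rho(u)}+\rho(u)+2\sqrt c$. By \eqref{eq:rhodecay}, this is as small as we wish if $M$ is large and $c$ is small. Assertion (i) follows, as it is trivial for $z<1$.

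The term $l=p$ in \eqref{eq:t} shows that $nt^2\ge\lambda_p^2$. Hence (i) gives $\P\{\hat u>2^mMt\}\le3\exp(-c4^{m-1})$ as long as $2^mMt\le\lambda_p$, and summation yields the moment bound. For the last claim, apply (i) to the grid point in $(\gamma\lambda_p/2,\gamma\lambda_p]$.
\end{proof}

\section{Quadratic expansion without an eigengap}

The result of this section is deterministic. For $1\le k<d$, $\mu\in[\lambda_{k+1},\lambda_k]$ and $u,v>0$, let
\begin{align*}
 W_k(u)&:=\sum_{i\le k<j}\frac{\Delta_{ij}^2}{\lambda_i-\lambda_j+2u},\\
 N_{k,\mu}(v)&:=\min\big(\#\{i\le k\mid\lambda_i-\mu\le v\},\ \#\{j>k\mid\mu-\lambda_j\le v\}\big).
\end{align*}
If $\lambda_k>\lambda_{k+1}$, we also admit $u=0$. Then $W_k(0)$ is the finite sample analog of the maximum of the limit process in \cite[Theorem 5.1]{D25}.

\begin{theorem}\label{theo:expansion}
Let $u>0$, $0<\eps\le1/100$ and $D:=\diag(|\lambda_l-\mu|+u)$. If $-\eps D\preceq\Delta\preceq\eps D$, then
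\[
 \big|\EE_k(\hat P_k)-W_k(u)\big|\le10\sqrt\eps\,W_k(u)+\frac{2u}{\sqrt\eps}\,N_{k,\mu}(u/\eps).
\]
\end{theorem}

\begin{proof}
Write $W:=W_k(u)$ and $N:=N_{k,\mu}(u/\eps)$. Split all matrices into blocks, with $+$ referring to the indices $l\le k$ and $-$ to the others. For a projection $Q$ of rank $k$, put
\[
 Z(Q):=\tr\big(\Delta(Q-P_k)\big),\qquad F(Q):=\sum_lD_{ll}\,\ell_l(Q)=\EE_k(Q)+2uh(Q).
\]
Thus $F$ is the excess risk after the gap at $k$ has been widened by $2u$. Evaluating $h(Q)$ on the side where the minimum $N$ is attained, we get $h(Q)\le N+\eps\EE_k(Q)/u$ from \eqref{eq:leak}. Therefore
\begin{equation}\label{eq:EF}
 (1-2\eps)F(Q)-2uN\le\EE_k(Q)\le F(Q).
\end{equation}
Since the blocks $I-Q_{++}$ and $Q_{--}$ are positive semidefinite, the assumption on $\Delta$ yields
\begin{equation}\label{eq:Z}
 \Big|Z(Q)-2\sum_{i\le k<j}\Delta_{ij}Q_{ij}\Big|\le\eps F(Q).
\end{equation}
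Furthermore, $\lambda_i-\lambda_j+2u=D_{ii}+D_{jj}$ for $i\le k<j$, and $\sum_{i\le k<j}(D_{ii}+D_{jj})Q_{ij}^2\le F(Q)$ by \eqref{eq:row}. So the Cauchy--Schwarz inequality bounds the sum in \eqref{eq:Z} by $\sqrt{WF(Q)}$. For all $Q$ and $0<x\le2$ we conclude
\begin{equation}\label{eq:above}
 xZ(Q)-\EE_k(Q)\le2x\sqrt{WF(Q)}-(1-4\eps)F(Q)+2uN\le(1+5\eps)x^2W+2uN.
\end{equation}

Next we show that the main term is almost attained for $x=1$. Define $A_{ij}:=\Delta_{ij}/(D_{ii}+D_{jj})$ for $i\le k<j$, and let $Q$ be the projection onto $\{(y,A^\top y)\mid y\in\R^k\}$. Then
\[
 Q_{++}=(I+AA^\top)^{-1},\qquad Q_{--}=A^\top Q_{++}A,\qquad Q_{+-}=Q_{++}A=A-AQ_{-+}A.
\]
In particular, $I-Q_{++}\preceq AA^\top$ and $Q_{--}\preceq A^\top A$, so that
\[
 F(Q)\le\hsnorm{D_{++}^{1/2}A}^2+\hsnorm{AD_{--}^{1/2}}^2=W.
\]
Because $\opnorm{D^{-1/2}\Delta D^{-1/2}}\le\eps$ and $\opnorm{Q_{-+}}\le1$, we also have
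\[
 \big|\tr(\Delta_{-+}AQ_{-+}A)\big|\le\eps\hsnorm{D_{++}^{1/2}A}\hsnorm{AD_{--}^{1/2}}\le\eps W/2.
\]
Hence $\sum_{i\le k<j}\Delta_{ij}Q_{ij}\ge(1-\eps/2)W$, and \eqref{eq:EF} and \eqref{eq:Z} give $Z(Q)-\EE_k(Q)\ge(1-2\eps)W$. The left hand side equals $\tr(\hat\Sigma(Q-P_k))$, which is maximized by $\hat P_k$. Consequently
\begin{equation}\label{eq:below}
 Z(\hat P_k)-\EE_k(\hat P_k)\ge(1-2\eps)W.
\end{equation}
Subtract $x$ times \eqref{eq:below} from \eqref{eq:above} with $Q=\hat P_k$ to obtain
\[
 (x-1)\big(\EE_k(\hat P_k)-W\big)\le\big((x-1)^2+(5x^2+2x)\eps\big)W+2uN.
\]
The choices $x=1\pm\sqrt\eps$ prove the assertion.
\end{proof}

\section{Excess risk of PCA projections}

\subsection{Arbitrary eigenvalues}

Let $M$ be the constant of Lemma \ref{lem:conc} for $\eps=1/200$. We speak of the \emph{narrow case} if $Mt\le\lambda_p/400$, and of the \emph{wide case} otherwise. Put
\[
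 b_l:=\frac{\lambda_l}{n(\delta_l+t)},\qquad r:=\#\{i\le p\mid\delta_i>t\},\qquad\tau:=\sum_{j>p}\lambda_j,\qquad
 R_k:=\frac1n\sum_{i\le k<j}\frac{\lambda_i\lambda_j}{\lambda_i-\lambda_j+t}.
\]
Here $t$ is always the number from \eqref{eq:t}, so $R_p=R$ and $\sum_lb_l=t/(\lambda_p+t)$. Note that $r<p$. In view of Section \ref{sec:minimax}, the next lemma also covers ranks other than $p$.

\begin{lemma}\label{lem:cuts}
If $p\le cn$, there is an event $\Omega$ with $\P(\Omega^c)\le Ce^{-cn}$ that has the following properties.
\begin{enumerate}
\item[(i)] In the narrow case, $\E[\EE_k(\hat P_k);\Omega]\lesssim R_k$ for all $1\le k<d$ such that $[\lambda_{k+1},\lambda_k]$ contains a point $\mu$ with $|\mu-\lambda_p|\le t$.
\item[(ii)] In the wide case, $\tau\asymp nt$ and $\E[\EE_r(\hat P_r);\Omega]\lesssim rt$. Moreover, there is $c_1=c_1(K)>0$ such that $\lceil c_1n\rceil\le d$ and $\hat\lambda_{\lceil c_1n\rceil}\gtrsim t$ on $\Omega$.
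\end{enumerate}
\end{lemma}

\begin{proof}
If $|\mu-\lambda_p|\le t\le u$, then $\delta_l+u\le2(|\lambda_l-\mu|+u)$. Thus, in both cases, Theorem \ref{theo:expansion} with $\eps=1/100$ shows for $k$ and $\mu$ as in (i) that
\begin{equation}\label{eq:basic}
 \EE_k(\hat P_k)\le2W_k(t)+20uN_{k,\mu}(100u)\quad\text{on }G(u).
\end{equation}
Here $\E W_k(t)\lesssim R_k$.

(i) Let $\Omega:=\{\hat u\le\lambda_p/400\}$, and consider $t\le v\le\lambda_p/4$. On one of the sets $\{m\le k\}$ and $\{m>k\}$, call it $J$, we have $\sum_{m\in J}b_m\ge t/(4\lambda_p)$. The other set contains at least $N_{k,\mu}(v)$ indices $l$ with $|\lambda_l-\mu|\le v$. Each of them satisfies $\lambda_l\ge\lambda_p/2$ and
\[
 |\lambda_l-\lambda_m|+t\le2v+\delta_m+t\le(3v/t)(\delta_m+t),\qquad m\in J.
\]
Keeping only these pairs in $R_k$, we get
\[
 R_k\ge N_{k,\mu}(v)\,\frac{\lambda_pt}{6v}\sum_{m\in J}b_m\ge N_{k,\mu}(v)\,\frac{t^2}{24v}.
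\]
Hence $\hat uN_{k,\mu}(100\hat u)\lesssim(\hat u/t)^2R_k$ on $\Omega$. Now use \eqref{eq:basic} with $u=\hat u$ and Lemma \ref{lem:conc}(ii).

(ii) Here $\lambda_p\lesssim t$. Each term of $\rho(t)$ is at most $(1+\lambda_p/t)^2/n$, so the indices $l\le p$ contribute at most $1/2$ if $c$ is small. As $\delta_j+t\asymp t$ for $j>p$, the equation $\rho(t)=1$ gives $\tau\asymp nt$.

Let $S:=(\hat\Sigma_{jm})_{j,m>p}$ and $\Omega:=G(Mt)\cap\{\tr S\ge\tau/2\}$. The trace of $S$ is the mean of $n$ iid nonnegative variables with expectation $\tau$ and second moment at most $C\tau^2$. Chernoff's bound and $e^{-x}\le1-x+x^2/2$ for $x\ge0$ therefore give $\P\{\tr S<\tau/2\}\le e^{-cn}$. Together with Lemma \ref{lem:conc}(i), this bounds $\P(\Omega^c)$.

For $i\le r<j$ we have $\lambda_j\lesssim t$ and thus $\lambda_i\lesssim\lambda_i-\lambda_j+t$. Hence $R_r\lesssim r(\tau+pt)/n\lesssim rt$. If $r\ge1$, the bound on the excess risk follows from \eqref{eq:basic} with $k=r$, $\mu=\lambda_p+t$ and $u=Mt$, because $N_{r,\mu}\le r$. For $r=0$ it is trivial.

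Finally, $d-p\ge\tau/\lambda_p\gtrsim n$, so $s:=\lceil c_1n\rceil\le d-p$ for small $c_1$. The matrix $S$ has rank at most $n$, its $s$th eigenvalue is at most $\hat\lambda_s$, and $\opnorm S\lesssim t$ on $G(Mt)$. Thus $\tau/2\le\tr S\le Cc_1nt+n\hat\lambda_s$ on $\Omega$, which gives $\hat\lambda_s\gtrsim t$ for small $c_1$.
\end{proof}

\begin{theorem}\label{theo:PCA}
If (SG) holds and $p\le cn$, then
\[
 \E\EE_p(\hat P_p)\le\frac Cn\sum_{i\le p<j}\frac{\lambda_i\lambda_j}{\lambda_i-\lambda_j+t}+Cp(\lambda_1-\lambda_d)e^{-cn}.
\]
\end{theorem}

\begin{proof}
The excess risk never exceeds $p(\lambda_1-\lambda_d)$, which takes care of $\Omega^c$. In the narrow case, apply Lemma \ref{lem:cuts}(i) with $k=p$. In the wide case, $\hat P_r\preceq\hat P_p$ implies $\EE_p(\hat P_p)\le\EE_r(\hat P_r)+\sum_{r<i\le p}\lambda_i$. Since $\lambda_i>t$ for $i\le r$ and $\lambda_i\lesssim t$ for $i>r$, Lemma \ref{lem:cuts}(ii) yields
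\[
 \E[\EE_p(\hat P_p);\Omega]\lesssim\sum_{i\le p}\min(\lambda_i,t)\lesssim\sum_{i\le p}\frac{\lambda_i\tau}{n(\lambda_i+t)}\le R.\qedhere
\]
\end{proof}

If $t$ is dropped, the sum becomes the mean of the classical limit of $n\EE_p(\hat P_p)$ for Gaussian data. So this asymptotic expression is an upper bound, up to a constant and the exponentially small term, however small the gap $\lambda_p-\lambda_{p+1}$ may be.

\subsection{Polynomially decaying eigenvalues}

Part (i) of the following result contains the conjecture of Rei\ss{} and Wahl. In this subsection, constants may also depend on $\alpha$.

\begin{cor}\label{cor:poly}
Assume (SG), $d=\infty$ and $\lambda_j=j^{-\alpha}$ for some $\alpha>1$.
\begin{enumerate}
\item[(i)] For all $p\le cn$, one has $\E\EE_p(\hat P_p)\le Cp^{2-\alpha}/n$.
\item[(ii)] If $p\to\infty$ and $p/n\to0$, then, uniformly over all such distributions,
\[
 \E\bigg|\EE_p(\hat P_p)-\sum_{i\le p<j}\frac{\Delta_{ij}^2}{\lambda_i-\lambda_j}\bigg|=o\Big(\frac{p^{2-\alpha}}{n}\Big).
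\]
If in addition the coordinates $X^j$ are independent, then $np^{\alpha-2}\,\E\EE_p(\hat P_p)\to c_\alpha$, where
\[
 c_\alpha=\frac{\pi\cot(\pi/\alpha)}{\alpha(\alpha-2)}\quad\text{for }\alpha\ne2,\qquad c_2=\frac{\pi^2}{8}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
(i) For $i\le p<j$ we have $\lambda_i\lambda_j/(\lambda_i-\lambda_j)=1/(j^\alpha-i^\alpha)\le p^{1-\alpha}/(j-i)$. At most $m$ of these pairs satisfy $j-i=m$. Hence
\begin{equation}\label{eq:band}
 \sum_{i\le p<j,\ j-i\le xp}\frac1{j^\alpha-i^\alpha}\le xp^{2-\alpha},\qquad x>0.
\end{equation}
For $x=2$ this covers all pairs with $j\le2p$. The others contribute at most $2p\sum_{j>2p}j^{-\alpha}\lesssim p^{2-\alpha}$. Since $pe^{-cn}\lesssim p^{2-\alpha}/n$ for $p\le n$, the claim follows from Theorem \ref{theo:PCA}.

(ii) We first bound $t$. Let $u=x\lambda_p$ with $x\le1$ and consider $\sum_l\lambda_l/(\delta_l+u)$. The term $l=p$ equals $1/x$, and the terms with $l\notin[p/2,2p]$ add up to at most $Cp$. For the other terms we use $\lambda_l\lesssim\lambda_p$, $\delta_l\gtrsim\lambda_p|l-p|/p$ and $\delta_l+u\ge\sqrt{\delta_lu}$ to bound their sum by $Cp/\sqrt x$. So $\rho(x\lambda_p)\lesssim1/(nx^2)+p/(nx^{3/2})$, and for $p\le cn$
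\begin{equation}\label{eq:tpoly}
 t/\lambda_p\lesssim n^{-1/2}+(p/n)^{2/3}.
\end{equation}
In the present regime this gives $t^2=o(\lambda_p^2p/n)$.

Fix $\eps\le1/100$, put $\gamma:=\eps/2$, and let $\hat u$ be defined with this $\eps$. For large $n$, Lemma \ref{lem:conc} shows that $\{\hat u>\gamma\lambda_p\}$ has exponentially small probability. This event is negligible, because $\EE_p(\hat P_p)\le p$ and $(\E W_p(0)^2)^{1/2}\lesssim p^{2-\alpha}/n$. For $v\le\lambda_p/2$, counting the indices $j>p$ gives $N_{p,\lambda_p}(v)\le2pv/\lambda_p$. On $\{\hat u\le\gamma\lambda_p\}$, Theorem \ref{theo:expansion} thus yields
\[
 |\EE_p(\hat P_p)-W_p(0)|\le10\sqrt\eps\,W_p(0)+\big(W_p(0)-W_p(\gamma\lambda_p)\big)+4\eps^{-3/2}p\hat u^2/\lambda_p.
\]
On this event, the last term has expectation $O(pt^2/\lambda_p)=o(p^{2-\alpha}/n)$. The middle term has expectation at most $C\sqrt\gamma\,p^{2-\alpha}/n$. Indeed, \eqref{eq:band} applies to the pairs with $j-i\le\sqrt\gamma p$. All other pairs satisfy $\lambda_i-\lambda_j\gtrsim\sqrt\gamma\lambda_p$, so their terms in $W_p(0)$ and $W_p(\gamma\lambda_p)$ differ by a relative amount of at most $C\sqrt\gamma$. As $\eps$ is arbitrary, the first assertion follows.

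For independent coordinates, $n\E W_p(0)=\sum_{i\le p<j}1/(j^\alpha-i^\alpha)$. After multiplication with $p^{\alpha-2}$ this is a Riemann sum, whose singular part is controlled by \eqref{eq:band}. It converges to
\[
 \int_0^1\int_1^\infty\frac{dy\,dx}{y^\alpha-x^\alpha}=\sum_{m=0}^\infty\frac1{(\alpha m+1)(\alpha m+\alpha-1)}=c_\alpha,
\]
by the partial fraction expansion of the cotangent.
\end{proof}

\section{The minimax excess risk}\label{sec:minimax}

It is convenient to write $R^*=\sum_{i\le p<j}(\delta_i+\delta_j)w_{ij}$ with
\[
 w_{ij}:=w(\lambda_i,\lambda_j),\qquad w(x,y):=\frac{xy}{n\big((x-y)^2+\kappa\max(x,y)\big)}.
\]
For $i\le p<j$ we have
\begin{equation}\label{eq:wlower}
 w_{ij}\ge\frac{\lambda_j}{n(\lambda_i+t)},\qquad\text{and}\qquad
 w_{ij}\ge\frac{\lambda_i\lambda_j}{2n(\lambda_i-\lambda_j)^2}\quad\text{if }\lambda_i-\lambda_j>t.
\end{equation}
The first inequality follows from $\kappa\le t$. For the second one, note that $g:=\lambda_i-\lambda_j$ satisfies $g^2/\lambda_i\ge g^2/(\lambda_p+g)\ge\kappa$.

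\subsection{A randomized projection}

Let $s:=\max\{j\ge p\mid\delta_j\le t\}$ in the narrow case. In the wide case let $s:=\lceil c_1n\rceil$, and choose $c$ so small that $p\le cn$ implies $s\ge2p$. We define $\tilde P$ as the projection onto the span of $\hat v_1,\ldots,\hat v_r$ and of $p-r$ vectors drawn uniformly without replacement from $\hat v_{r+1},\ldots,\hat v_s$. Random subsets of eigenvectors were used before in online PCA \cite{WK08}.

\begin{theorem}\label{theo:upper}
If (SG) holds and $p\le cn$, then $\E\EE_p(\tilde P)\le CR^*+Cp(\lambda_1-\lambda_d)e^{-cn}$.
\end{theorem}

\begin{proof}
Given the data, $\tilde P$ has expectation $Q:=(1-q)\hat P_r+q\hat P_s$ with $q:=(p-r)/(s-r)$. As $\EE_p$ is affine, it suffices to prove $\E[\EE_p(Q);\Omega]\lesssim R^*$.

\emph{Narrow case.} Let $m_+:=p-r$, $m_-:=s-p$, $B_+:=\sum_{i\le r}b_i$ and $B_-:=\sum_{j>s}b_j$. A direct calculation gives
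\begin{equation}\label{eq:mix}
 \EE_p(Q)=(1-q)\EE_r(\hat P_r)+q\EE_s(\hat P_s)+\frac{H}{m_++m_-},\qquad H:=\sum_{r<i\le p<j\le s}(\lambda_i-\lambda_j).
\end{equation}
The first term vanishes if $r=0$, and the second one if $s=d$. Denote by $R'$ the part of $R$ that stems from pairs with $i\le r$ or $j>s$. These pairs satisfy $\lambda_i-\lambda_j>t$, so $R'\le2R^*$ by \eqref{eq:wlower}. For $r<l\le s$ we have $\delta_l\le t$ and $\lambda_l\asymp\lambda_p$. Keeping only the pairs with exactly one such index, we obtain
\begin{equation}\label{eq:cross}
 \lambda_p(m_-B_++m_+B_-)\lesssim R'\le2R^*.
\end{equation}
If $i\le r<l\le p$, then $\lambda_i-\lambda_l+t\ge\delta_i\ge(\delta_i+t)/2$. Hence $R_r\le R'+C\lambda_pm_+B_+$, and in the same way $R_s\le R'+C\lambda_pm_-B_-$. The randomization enters through the inequalities $(1-q)m_+\le m_-$ and $qm_-\le m_+$. By \eqref{eq:cross}, they imply $(1-q)R_r+qR_s\lesssim R^*$. So Lemma \ref{lem:cuts}(i) with $\mu=\lambda_p\pm t$ bounds the first two terms in \eqref{eq:mix}.

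For the last term, we start from
\[
 \frac t{2\lambda_p}\le\sum_lb_l\le\frac{2\lambda_p(m_++m_-)}{nt}+B_++B_-.
\]
Multiplying with $2\lambda_pH/(t(m_++m_-))$ and using $H\le2tm_+m_-$, we get
\[
 \frac H{m_++m_-}\le\frac{4\lambda_p^2H}{nt^2}+4\lambda_p(B_++B_-)\min(m_+,m_-).
\]
The first summand is at most $40R^*$, because $w_{ij}\ge\lambda_p^2/(10nt^2)$ for all pairs occurring in $H$. The second one is covered by \eqref{eq:cross}.

\emph{Wide case.} We have $\hat P_r\preceq Q\preceq\hat P_r+q\hat P_s$, and $\hat P_s\preceq\hat\Sigma/\hat\lambda_s$ on $\Omega$. Moreover, \eqref{eq:leak} with $k=r$ and $\mu=\lambda_p+t$ shows that $\sum_{i\le r}\delta_i(1-(\hat P_r)_{ii})\le\EE_r(\hat P_r)+rt$. Therefore, by \eqref{eq:leak} with $k=p$ and $\mu=\lambda_p$,
\[
 \EE_p(Q)\le\EE_r(\hat P_r)+rt+\sum_{r<i\le p}\delta_i+r\lambda_p+\frac q{\hat\lambda_s}\sum_{j>p}\delta_j\hat\Sigma_{jj}\quad\text{on }\Omega.
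\]
Now $q\lesssim(p-r)/n$, $\tau\asymp nt$ and $\lambda_i+t\asymp\delta_i+t$. Thus Lemma \ref{lem:cuts}(ii) and \eqref{eq:wlower} give
\[
 \E[\EE_p(Q);\Omega]\lesssim\sum_{i\le p}\min(\delta_i,t)+\frac{p-r}{nt}\sum_{j>p}\delta_j\lambda_j
 \lesssim\sum_{i\le p<j}\frac{(\delta_i+\delta_j)\lambda_j}{n(\lambda_i+t)}\le R^*.\qedhere
\]
\end{proof}

\subsection{The lower bound}

Directions that can be estimated well are treated by the Cram\'er--Rao argument for equivariant estimators of \cite{W21}. For the other directions we need the following anti-concentration bound. Denote by $\osc(A)$ the difference between the largest and the smallest eigenvalue of a symmetric matrix $A$. All constants in this subsection are absolute.

\begin{lemma}\label{lem:anti}
Let $A$ and $S$ be symmetric $k\times k$ matrices with $k\ge2$. Let $U$ be a random orthogonal matrix whose density with respect to the Haar measure is proportional to $\exp(-\tr(AUSU^\top))$. Then, for all unit vectors $y$ and $z$,
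\[
 \E(y^\top Uz)^2\ge\frac c{k+\osc(A)\osc(S)}.
\]
\end{lemma}

\begin{proof}
Put $\beta:=\osc(A)\osc(S)$. For a unit vector $x\perp y$, let $T:=yx^\top-xy^\top$. For any orthogonal $V$, let $S_\varphi:=e^{\varphi T}VSV^\top e^{-\varphi T}$. Since commutators do not change if a multiple of $I$ is added to one argument,
\[
 \Big|\frac{d^2}{d\varphi^2}\tr(AS_\varphi)\Big|=\big|\tr([A,T][T,S_\varphi])\big|\le\beta\hsnorm T^2=2\beta.
\]
Let $f$ be the density of $Uz$ on the sphere. Up to a constant, $f(e^{\varphi T}x)$ is the average of $\exp(-\tr(AS_\varphi))$ over $\{V\mid Vz=x\}$. Averages of log-convex functions are log-convex, so $\varphi\mapsto\log f(e^{\varphi T}x)+\beta\varphi^2$ is convex.

Write $Uz=x\cos\varphi+y\sin\varphi$ with a unit vector $x\perp y$ and $|\varphi|\le\pi/2$. Given $x$, the angle has a density $g(\varphi)$ proportional to $f(e^{\varphi T}x)\cos^{k-2}\varphi$. On $[-\pi/4,\pi/4]$ we thus have $(\log g)''\ge-\theta^{-2}$, where $\theta:=(2(k+\beta))^{-1/2}\le1/2$. For $|\varphi|\le\theta/2$ it follows that
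\[
 g(\varphi+\theta)+g(\varphi-\theta)\ge2e^{-1/2}g(\varphi)\ge g(\varphi).
\]
Integration gives $\P\{|\varphi|\ge\theta/2\}\ge1/2$, and hence $\E\sin^2\varphi\ge c\theta^2$.
\end{proof}

\begin{theorem}\label{theo:lower}
If $p\le n$, then $\MM\ge cR^*$. This remains true if the supremum is restricted to Gaussian distributions.
\end{theorem}

\begin{proof}
If $d<\infty$, let $m:=d$. Otherwise take any finite $m>p$ with $\lambda_m<\lambda_p/2$, and let $m\to\infty$ at the end. The orthogonal group $O(m)$ acts on the first $m$ coordinates of each vector in the sample $\mathbf X$. Given an estimator $\tilde Q$, average $U^\top\tilde Q(U\mathbf X)U$ over its randomization and over Haar distributed $U\in O(m)$. The result $Q=Q(\mathbf X)$ satisfies $0\preceq Q\preceq I$, $\tr Q=p$ and $Q(U\mathbf X)=UQ(\mathbf X)U^\top$. Its risk under $N(0,\Sigma)$ is the average risk of $\tilde Q$ under the laws $N(0,U\Sigma U^\top)$. With $x_l:=\E\ell_l(Q)$, this risk equals $\mathcal R:=\sum_l\delta_lx_l$. We have to prove that
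\begin{equation}\label{eq:goal}
 \sum_{i\le p<j\le m}(\delta_i+\delta_j)w_{ij}\lesssim\mathcal R.
\end{equation}
Call an index $l$ good if $x_l\le1/4$, and bad otherwise. Put $h:=\E h(Q)$.

\emph{Step 1: pairs of good indices.} Let $i\le p<j\le m$ be good and $U_\varphi:=\exp(\varphi(e_je_i^\top-e_ie_j^\top))$. Under $N(0,U_\varphi\Sigma U_\varphi^\top)$, the expectation of $Q$ is $U_\varphi(\E Q)U_\varphi^\top$. Differentiating its $(i,j)$ entry at $\varphi=0$, we find
\[
 \frac{n(\lambda_i-\lambda_j)}{\lambda_i\lambda_j}\,\E(\hat\Sigma_{ij}Q_{ij})=\E Q_{ii}-\E Q_{jj}\ge\frac12.
\]
As $\E\hat\Sigma_{ij}^2=\lambda_i\lambda_j/n$, the Cauchy--Schwarz inequality gives $w_{ij}\le4\E Q_{ij}^2$. By \eqref{eq:row}, these pairs contribute at most $4\mathcal R$ to \eqref{eq:goal}.

\emph{Step 2: pairs with a bad index.} Let $\omega_l:=w(\lambda_l,\lambda_p)$. On $\{x\ge y\}$, the function $w(x,y)$ decreases in $x$ and increases in $y$. Hence $w_{ij}\le\min(\omega_i,\omega_j)$. Furthermore,
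\begin{equation}\label{eq:omega}
 \sum_l\omega_l\le\sum_l\frac{\lambda_l(\lambda_p+t)}{n(\delta_l^2+t^2)}\le2\rho(t)=2.
\end{equation}
There are at most $8h$ bad indices, and the sum of $\delta_l$ over them is at most $4\mathcal R$. So the remaining pairs contribute at most
\[
 \sum_{l\text{ bad}}\ \sum_{k\le m}(\delta_l+\delta_k)\omega_k\le8\mathcal R+8h\sum_{k\le m}\delta_k\omega_k.
\]
Bad indices exist only if $h>1/4$, which we now assume. Let $\mathcal S$ be one of the sets $\{l\le p\}$ and $\{l>p\}$, and $\bar\delta:=\sum_{k\in\mathcal S,\,k\le m}\delta_k\omega_k$. It remains to show $h\bar\delta\lesssim\mathcal R$.

Let $L:=\{l\in\mathcal S\mid\delta_l\le\bar\delta/4\}$. If $\mathcal S=\{l>p\}$, then $\bar\delta\le2\lambda_p$ by \eqref{eq:omega}. So in both cases every $l\in L$ satisfies $\lambda_l\ge\lambda_p/2$ and $l\le m$. If $\sum_{l\in L}x_l<h/2$, then $\mathcal R\ge h\bar\delta/8$, because $\sum_{l\in\mathcal S}x_l=h$. Otherwise we claim that
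\begin{equation}\label{eq:claim}
 x_k\gtrsim h\omega_k\quad\text{for all }k\in\mathcal S\setminus L,\ k\le m.
\end{equation}
This suffices, since $\sum_{l\in L}\delta_l\omega_l\le\bar\delta/2$ by \eqref{eq:omega}.

\emph{Step 3: proof of \eqref{eq:claim}.} Let $J:=L\cup\{k\}$, so that $2\le|J|\le2|L|$. A subscript $J$ marks the principal submatrix with these indices. Put $Y:=(I-Q)_J$ if $k\le p$, and $Y:=Q_J$ if $k>p$. Then $0\preceq Y\preceq I$, $\E Y_{kk}=x_k$ and $\E\tr Y\ge h/2$.

Given $\mathbf X$, draw an orthogonal transformation $U$ of the coordinates in $J$ with Haar density proportional to $\exp(-\frac n2\tr(\Sigma_J^{-1}U\hat\Sigma_JU^\top))$. This resamples $\mathbf X$ from its conditional law given its orbit, so $U\mathbf X$ has the same law as $\mathbf X$. By equivariance, $x_k=\E(UYU^\top)_{kk}$. Applying Lemma \ref{lem:anti} to each eigenvector of $Y$, we obtain
\begin{equation}\label{eq:xk}
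 x_k\gtrsim\E\frac{\tr Y}{|J|+n\osc(\Sigma_J^{-1})\osc(\hat\Sigma_J)}.
\end{equation}
All eigenvalues of $\Sigma_J$ lie between $\lambda_-:=\min(\lambda_k,\lambda_p)$ and $\lambda_+:=\max(\lambda_k,\lambda_p)$. Hence $\osc(\Sigma_J^{-1})\le\delta_k/(\lambda_+\lambda_-)$. By \eqref{eq:KL}, outside an event of probability at most $e^{-4|J|}$,
\[
 \osc(\hat\Sigma_J)\lesssim\delta_k+\lambda_+\big(\sqrt{|J|/n}+|J|/n\big).
\]
The exceptional event contributes at most $|J|e^{-4|J|}\le1/16<h/4$ to $\E\tr Y$. Outside this event, the denominator in \eqref{eq:xk} is at most a multiple of
\begin{equation}\label{eq:denom}
 \frac{n\delta_k^2}{\lambda_+\lambda_-}+|J|\frac{\lambda_+}{\lambda_-},
\end{equation}
because the mixed term $\delta_k\sqrt{n|J|}/\lambda_-$ is the geometric mean of these two summands.

The first summand is at most $1/\omega_k$. If $\lambda_k>2\lambda_p$, then $|J|\le p\le n$ and $\lambda_+\le2\delta_k$, so the second summand is at most four times the first. If $\lambda_k\le2\lambda_p$, then every $l\in L$ satisfies $\omega_l\ge\omega_k\lambda_+/(2\lambda_-)$. For $k\le p$ this follows from $\omega_l\ge\omega_k$. For $k>p$ it follows from $\omega_l/\lambda_l\ge\omega_k/\lambda_k$ and $\lambda_l\ge\lambda_p/2$. By \eqref{eq:omega}, the second summand is then at most $8/\omega_k$. So \eqref{eq:denom} is at most $9/\omega_k$ in all cases, and \eqref{eq:claim} follows.
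\end{proof}

\begin{remark}\label{rem:lower}
\begin{enumerate}
\item By \eqref{eq:wlower}, we have $R\lesssim R^*$ whenever a fixed fraction of $R$ stems from pairs with $\lambda_i-\lambda_j>t$. Then PCA itself attains the minimax rate. For $\lambda_j=j^{-\alpha}$ and $p/n$ small, \eqref{eq:tpoly} gives $t\le\lambda_p$, and \eqref{eq:wlower} yields $R^*\ge p\sum_{j>2p}\lambda_j/(4n)$. So no estimator can improve on the rate of Corollary \ref{cor:poly}(i) anywhere in its range.
\item The lower bound on the excess risk in \cite{W21} is at most $\sum_{i\le p}(\lambda_i-\lambda_{p+1})$. Take $p=1$, $3\le d\le n$, $\lambda_2=2$ and $\lambda_3=\cdots=\lambda_d=1$. That bound tends to $0$ as $\lambda_1\downarrow2$, whereas $R^*$ has a limit of the order $d/n$.
\item An exponentially small term cannot be avoided under (SG). Let $X$ be $0$ or $N(0,2\Sigma)$ with equal probabilities, so that $K=\sqrt2$. All observations vanish with probability $2^{-n}$. For $d=2$ and $p=1$ this gives $\MM\ge2^{-n-1}(\lambda_1-\lambda_2)$, although $R^*\to0$ as $\lambda_2\to0$.
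\item The estimator $\tilde P$ depends on the eigenvalues through the integers $r$ and $s$, which the definition of $\MM$ permits. We do not address a data-driven choice of these numbers.
\end{enumerate}
\end{remark}

\section{Suboptimality of PCA for clustered eigenvalues}\label{sec:subopt}

Within a cluster of eigenvalues, the order of the empirical eigenvectors depends on the fourth moments of $X$. These can steer PCA towards the worst direction. Therefore, $R$ cannot be replaced with $R^*$ in Theorem \ref{theo:PCA}.

\begin{proposition}
There is an absolute constant $K\ge2$ with the following property. Let $p=1$, $K^2\le d\le n/K^2$, $\eta:=\sqrt{d/n}$ and $\Sigma:=\diag(1,\ldots,1,1-\eta)$. Then $\MM\le\eta/d$, but $\E\EE_1(\hat P_1)\ge\eta/32$ for some distribution with covariance $\Sigma$ that satisfies (SG).
\end{proposition}

\begin{proof}
The projection onto a uniformly distributed direction has expected excess risk $\eta/d$, which proves the first claim.

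For the second claim, let $B$, $V$ and $V'$ be independent, where $B$ is Bernoulli with mean $K^{-2}$, and $V\in\R^{d-1}$ and $V'\in\R$ are standard normal. With $\sigma_1^2:=K$ and $\sigma_0^2:=K/(K+1)$, define
\[
 X:=\big(\sigma_BV,\ K\sqrt{1-\eta}\,BV'\big).
\]
This vector has covariance $\Sigma$. Given $B$, it is Gaussian with covariance at most $K^2\Sigma$, so (SG) holds. Write
\[
 \hat\Sigma-I=\begin{pmatrix}S&y\\y^\top&\zeta\end{pmatrix},\qquad y\in\R^{d-1},\ \zeta\in\R.
\]
The constants below do not depend on $K$. Condition on the Bernoulli variables and apply the Gaussian case of \eqref{eq:KL} to the two subsamples with $B=0$ and $B=1$. Since $\E\sigma_B^4\le2$ and $K\eta\le1$, this gives
\[
 \E\opnorm S\le C\Big(\eta+\frac Kn\big(\sqrt{nd/K^2}+d\big)+\frac1{\sqrt n}\Big)\le C\eta.
\]
Moreover, $\E|\zeta|\le\eta+K\sqrt{3/n}\le3\eta$. Hence $\max(\opnorm S,|\zeta|)\le C_0\eta$ with probability at least $3/4$. Given all copies of $B$ and $V'$, the vector $y$ is centered Gaussian with covariance $K(1+\zeta)I/n$. So $\|y\|^2\ge c_0K(1+\zeta)\eta^2$ with probability at least $3/4$. If $K$ is large enough, then $\|y\|\ge4C_0\eta$ on the intersection of these two events. There the last coordinate $z$ of $\hat v_1$ satisfies
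\[
 \|y\|-C_0\eta\le\hat\lambda_1-1\le C_0\eta+2\|y\|\,|z|,
\]
which implies $|z|\ge1/4$. Thus $\EE_1(\hat P_1)=\eta z^2\ge\eta/16$ with probability at least $1/2$.
\end{proof}

In this example $t\asymp\eta$, $R\asymp\eta$ and $R^*\asymp\eta/d$, so both rates in \eqref{eq:rates} are attained. For $d=\lfloor n/K^2\rfloor$, the excess risk of PCA stays bounded away from zero, while the minimax risk is of the order $1/n$.

\end{document}
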